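\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}

\newcommand{\Gr}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\title{Universality of torus-invariant subvarieties of the Grassmannian\\ and divergence of Euler-Chow series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gr(d,n)$ be the complex Grassmannian, with the action of its maximal torus $T$. We prove that the $T$-invariant subvarieties of Grassmannians of lines are universal: the subvarieties of a given dimension in any variety over $\Q$, in all degrees at once, correspond to the $T$-invariant subvarieties of a single $\Gr(2,n)$ whose homology classes satisfy linear conditions. Hence the Euler-Chow series of the $\Gr(2,n)$ determine the degree-graded Euler-Chow series of every projective variety over $\Q$. We then show that for every $A$, all but finitely many Grassmannians other than projective spaces have Chow varieties of arbitrarily large degree $e$ whose Euler characteristic exceeds $\exp(e^A)$ in absolute value. The corresponding Euler-Chow series diverge and satisfy no algebraic differential equation.
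\end{abstract}

\section{Introduction}

This article grew out of the question of computing the Euler-Chow series of the Grassmannian $\Gr(d,n)$ of $d$-dimensional subspaces of $\C^n$. For a projective variety $X$, let $\cC_{p,\lambda}(X)$ be the Chow variety of effective $p$-cycles of class $\lambda\in H_{2p}(X,\Z)$. The series in question is
\[
E_p(X)=\sum_\lambda\chi(\cC_{p,\lambda}(X))\,t^\lambda .
\]
When $X\subset\PP^r$ we write $E_p(X;t)$ for the series in one variable that records only the degree of a cycle.

Lawson and Yau \cite{LY} computed these series for projective spaces. Elizondo \cite{Eli} did so for simplicial toric varieties, and asked when the series is rational. Elizondo and Lima-Filho \cite{ELF} treated $\Gr(2,4)$, raised the problem for flag varieties, and pointed out a relation between $\Gr(2,n)$ and moduli of pointed rational curves. For divisors on certain blow-ups the series is transcendental \cite{CEY}. In those examples the coefficients are dimensions of spaces of sections, so they grow polynomially and the series converges near the origin. We know of no earlier example, on any variety, of a divergent Euler-Chow series.

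Our starting point is the work of Elizondo, Fink and Garay L\'opez \cite{EFG}. They study the space $\cG(d,n,\lambda)$ of irreducible $T$-invariant subvarieties of $\Gr(d,n)$ of class $\lambda$, and call $\lambda$ a \textbf{prime $T$-class} if this space is nonempty. These spaces govern the series through the Euler product
\begin{equation}\label{euler}
E_p(\Gr(d,n))=\prod_\lambda(1-t^\lambda)^{-a(\lambda)},\qquad a(\lambda):=\chi(\cG(d,n,\lambda)).
\end{equation}
They ask for the set of prime $T$-classes and for the spaces $\cG(d,n,\lambda)$, and they describe these spaces when $\lambda$ is the class of an orbit closure. They leave open the computation of $E_p(\Gr(2,n))$ for $n>4$.

Matroids of rank two are very simple objects, so $\Gr(2,n)$ looks like the accessible case. We show that it already contains the corresponding problems for every variety over $\Q$.

\subsection{Statement of results}

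Theorem~\ref{universal} is the universality theorem. For an affine algebraic set $X$ over $\Q$ and an integer $q$, it identifies the $q$-dimensional subvarieties of $X$, piece by piece and up to known multiplicities, with the $T$-invariant subvarieties of one $\Gr(2,n)$ whose classes lie in finitely many polyhedral sets $\Lambda_j$. The same $n$ serves for subvarieties of all degrees. Consequently every birational type over $\Q$ occurs among the components of the spaces $\cG(2,n,\lambda)$ (Corollary~\ref{murphy}). Also, in a suitable fixed $\Gr(2,n)$ it is undecidable whether a polyhedral set contains a prime $T$-class (Theorem~\ref{undec}).

In Theorem~\ref{subproduct} we deduce that for every projective $X\subset\PP^r$ over $\Q$,
\[
E_q(X;t)=\prod_j\prod_{\lambda\in\Lambda_j}\bigl(1-t^{\kappa_j(\lambda)}\bigr)^{-a(\lambda)/\omega_j}.
\]
Here the $a(\lambda)$ are the exponents \eqref{euler} of a single series $E_p(\Gr(2,n))$, the $\kappa_j$ are linear forms, and the $\omega_j$ are positive integers. In Theorem~\ref{counting} we show that such exponents also count finite structures, for instance the partial orders, or the matroids of a fixed rank, on a set whose cardinality is a square.

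Last, in Theorem~\ref{growth} we prove that for every $A\ge1$ there is a $p_0$ such that, if $2\le d\le n-2$ and $p_0\le p\le\max(d,n-d)$, then
\[
|\chi(\cC_{p,\lambda}(\Gr(d,n)))|>\exp\bigl((\deg\lambda)^A\bigr)\quad\text{for infinitely many }\lambda,
\]
where $\deg$ is the Pl\"ucker degree. Taking $A=2$, these series diverge and are differentially transcendental (Corollary~\ref{diverge}).

Several of our tools have precedents. The model for universality is Mn\"ev's theorem \cite{Mn}, based on von Staudt's constructions, from which Vakil \cite{Va} deduced that Chow varieties have arbitrary singularities. Fedorchuk and Mellit \cite{FM} recover non-symmetric divisors on $\overline{\cM}_{0,\ell}$ from symmetric ones by replacing marked points with clusters of suitable sizes, and Theorem~\ref{reading} uses the same idea. Evans and Hrushovski \cite{EH} encode fields in algebraic matroids, and Castravet and Tevelev \cite{CT} obtain rigid curves as fibers of products of forgetful maps; Lemma~\ref{gadget} is in their spirit. The use of a twisted elliptic curve to produce integers in a function field is Denef's \cite{De}.

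\subsection{Organization of the article}

Section~\ref{sec:prelim} collects background. In Section~\ref{sec:class} we show that, for suitable matroids, the homology class of an invariant subvariety remembers both the matroid and the multidegree of the associated family of point configurations. Section~\ref{sec:univ} proves universality. Section~\ref{sec:count} constructs families of subvarieties of small degree and very large Euler characteristic, and does not depend on Sections~\ref{sec:class} and~\ref{sec:univ}. The two threads are joined in Section~\ref{sec:series}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.} We work over $\C$. Subvarieties are closed and irreducible, whereas algebraic sets may be reducible. We write $[r]=\{1,\dots,r\}$. A \textbf{polyhedral set} is a subset of a lattice defined by finitely many linear equations and inequalities with rational coefficients, not necessarily homogeneous.

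\subsection{Families of subvarieties}

The Euler characteristic $\chi$ extends additively to constructible sets. If all fibers of a constructible map $B\to B'$ have Euler characteristic $c$, then $\chi(B)=c\,\chi(B')$. We write $B\simeq B'$ if there is a bijection between them with constructible graph. In characteristic zero such a bijection is an isomorphism on the pieces of a finite decomposition, and it preserves $\chi$.

We regard sets of subvarieties of bounded degree as subsets of Chow varieties. Products, closures, and images and preimages under fixed maps carry constructible families to constructible families. Dimension, degree, homology class and irreducibility are constructible in families. Every bijection below is built from these operations, so it has constructible graph once degrees are bounded.

An effective cycle is a multiset of subvarieties. So Macdonald's formula $\sum_j\chi(\mathrm{Sym}^jB)t^j=(1-t)^{-\chi(B)}$ \cite{Mac} gives
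\begin{equation}\label{eulergen}
E_p(X)=\prod_\lambda(1-t^\lambda)^{-\chi(\cI_\lambda(X))},
\end{equation}
where $\cI_\lambda(X)$ is the set of subvarieties of class $\lambda$. Passing to the fixed points of a torus preserves $\chi$ \cite{LY}, and this gives \eqref{euler}.

We use two consequences of B\'ezout's theorem. A component of an intersection of hypersurfaces has degree at most the product of their degrees. The closure of the image of $Z$ under a fixed morphism of quasi-projective algebraic sets has degree $O(\deg Z)$.

\subsection{Multidegrees}

Let $Z$ be a $q$-dimensional subvariety of $\A^r$ or $(\PP^1)^r$. For $I\in\binom{[r]}q$, let $\mu_I(Z)$ be the degree of the projection of $Z$ to the coordinates in $I$, taken to be $0$ if the projection is not dominant. The \textbf{multidegree} is $\mu(Z)=(\mu_I(Z))_I$, and $|\mu|=\sum_I\mu_I$. For $Z\subset\A^r$, comparison with the Segre embedding gives
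\[
\max_I\mu_I(Z)\le\deg Z\le q!\,|\mu(Z)|.
\]

The sets $I$ with $\mu_I>0$ are the bases of the algebraic matroid of $Z$. The rank $\rho(S)$ of $S\subset[r]$ in this matroid is the dimension of the projection of $Z$ to the coordinates in $S$. Hence
\begin{equation}\label{rank}
\rho(S)\le c\iff\mu_I=0\text{ whenever }\#(I\cap S)>c,\qquad\quad
\rho(S)=q\iff\sum_{I\subset S}\mu_I>0.
\end{equation}
Both are polyhedral conditions on $\mu$.

\subsection{Invariant subvarieties of Grassmannians of lines}\label{sub:inv}

Let $V\subset\Gr(2,n)$ be a $T$-invariant subvariety. Let $\widehat V\subset\mathrm{Mat}_{2\times n}$ be the closure of the set of matrices of rank two with row span in $V$. The matroid of the generic point of $V$ has $n-w$ loops and $\ell\ge2$ parallel classes $P_1,\dots,P_\ell$, of sizes $k_1\ge\dots\ge k_\ell$ with sum $w$. We call $\pi=(k_1,\dots,k_\ell)$ the \textbf{type} of $V$, and put $k(I)=\sum_{i\in I}k_i$.

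In a general matrix of $\widehat V$, the columns in $P_i$ span a line $z_i\in\PP^1$. The closure of the set of resulting configurations is a $\mathrm{GL}_2$-invariant subvariety $\widetilde Z\subset(\PP^1)^\ell$ that lies in no diagonal. For $\ell\ge3$ such subvarieties correspond to subvarieties $Z\subset\cM_{0,\ell}$, with $\dim\widetilde Z=\dim Z+3$. The sets $P_i$ and $Z$ determine $V$, and every choice occurs \cite[Theorems 3.2 and 4.11]{EFG}. If $m=\dim\widetilde Z$, then
\begin{equation}\label{dim}
\dim V=w+m-4.
\end{equation}

\subsection{An elliptic curve}

Let $g(x)=x^3+x+1$ and let $\cE$ be the elliptic curve $\eta^2=g(x)$. Its $j$-invariant $6912/31$ is not an integer, so $\mathrm{End}(\cE)=\Z$.

\begin{lem}\label{elliptic}
Let $K$ be a field of rational functions over $\C$ in finitely many variables, one of which is $x$. Every solution $(\varphi,\psi)\in K^2$ of
\[
g(x)\psi^2=g(\varphi)
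\]
lies in $\C(x)^2$. Through $(x,\eta)\mapsto(\varphi,\eta\psi)$, the solutions with $\varphi$ nonconstant correspond bijectively to the self-maps $P\mapsto eP+P_0$ of $\cE$ with $e\in\Z\setminus\{0\}$ and $2P_0=0$. The function $\varphi$ then has degree $e^2$ and $e^2$ distinct zeros in $\C$. It has a pole at $\infty$ if and only if $P_0=0$.
\end{lem}

\begin{proof}
A solution gives a rational map from the product of $\cE$ with an affine space to $\cE$. This map is constant along the affine space, so it is a morphism $\cE\to\cE$, and it commutes with $-1$. Conversely, every nonconstant morphism commuting with $-1$ has the form $(\varphi,\eta\psi)$. These morphisms are the ones listed, and they are \'etale of degree $e^2$.

The two points with $x=0$ are not $2$-torsion, so neither are their $2e^2$ preimages. These preimages therefore have $e^2$ distinct finite $x$-coordinates. Finally, $\varphi(\infty)$ is the $x$-coordinate of $P_0$.
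\end{proof}

\section{On the homology class of an invariant subvariety}\label{sec:class}

\subsection{A localization formula}

We have $H^*_{\mathrm{GL}_2}(\mathrm{Mat}_{2\times n})=\Z[x,y]^{\mathfrak S_2}$, where $x,y$ are the weights of the diagonal torus on $\C^2$. Restriction to matrices of rank two maps this ring onto $H^*(\Gr(2,n),\Z)$, and it is bijective on forms of degree at most $n-2$. The equivariant class $F_V(x,y)$ of $\widehat V$ maps to the class of $V$. We refer to \cite{AF} for equivariant classes and localization, and to \cite{ST} for related computations on $(\PP^1)^\ell$.

\begin{prop}\label{local}
In the notation of Section~\ref{sub:inv}, there are integers $\nu_I$, for $I\subset[\ell]$, such that
\begin{align}
(1-x)^mF_V(x,1)&=x^{n-w}\sum_{I\subset[\ell]}(-1)^{\#I}\nu_I\,x^{k(I)},\label{locF}\\
\mu_J(\widetilde Z)&=\sum_{I\supset J}(-1)^{\#I-m}\nu_I\qquad\text{for }\#J=m.\label{locmu}
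\end{align}
Moreover $\nu_I>0$ whenever $\#I\le1$.
\end{prop}

\begin{proof}
Let $0,\infty\in\PP^1$ be the lines of weights $x,y$ respectively, and put $\theta=y-x$. Let $z^I$ be the fixed point with $z_i=\infty$ for $i\in I$ and $z_i=0$ otherwise. Its tangent space has Euler class $(-1)^{\#I}\theta^\ell$. The torus acts through the character $\theta$, so $[\widetilde Z]$ restricts at $z^I$ to $\nu_I\theta^{\ell-m}$ for an integer $\nu_I$.

Consider the pairs consisting of $z\in\widetilde Z$ and a matrix whose columns in $P_i$ lie on $z_i$ and whose other columns vanish. They form a vector bundle over $\widetilde Z$ which maps properly and birationally onto $\widehat V$. Therefore
\[
F_V=(xy)^{n-w}\int_{(\PP^1)^\ell}[\widetilde Z]\prod_ic_1(\C^2/z_i)^{k_i}.
\]
At $z^I$ the class $c_1(\C^2/z_i)$ restricts to $x$ if $i\in I$ and to $y$ otherwise, so localization gives \eqref{locF}. The class of the divisor $\{z_j=\infty\}$ restricts to $-\theta$ if $j\in I$ and to $0$ otherwise. Integrating over $\widetilde Z$ the product of these classes for $j\in J$ gives \eqref{locmu}.

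The intersection $\widetilde Z\cap\A^\ell$ is a nonempty cone in a representation whose weights all equal $\theta$. So $\nu_\emptyset$ is its degree, which is positive.

Now fix $i$, and let $Z_i\subset(\PP^1)^{\ell-1}$ be the fiber of $\widetilde Z$ over $z_i=\infty$. The unipotent group $U$ fixing $0$ acts simply transitively on $\PP^1\setminus\{0\}$. Its action gives a torus-equivariant isomorphism $U\times(\PP^1)^{\ell-1}\to\{z_i\ne0\}$, which carries $U\times Z_i$ onto $\widetilde Z\cap\{z_i\ne0\}$. Hence $\nu_{\{i\}}$ is the degree of the cone $Z_i\cap\A^{\ell-1}$. This cone is nonempty because a general point of $\widetilde Z$ has distinct coordinates.
\end{proof}

\begin{exa}
If $\widetilde Z=(\PP^1)^\ell$, then all $\nu_I=1$ and $F_V(x,1)=x^{n-w}\prod_i\frac{1-x^{k_i}}{1-x}$. This is the formula for thin Schubert classes in \cite[Theorem 5.6]{EFG}. For a general orbit closure in $\Gr(2,4)$ we have $\nu_I=2-\#I$, and the right side of \eqref{locF} is $2-4x+4x^3-2x^4=2(1-x)^3(1+x)$. So the class is twice the hyperplane class.
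\end{exa}

\subsection{Separated partitions}

\begin{defi}
A partition $(k_1,\dots,k_\ell)$ with $\ell\ge3$ is \textbf{separated} if $k_1<2k_\ell$ and the $2^\ell$ numbers $k(I)$ are distinct.
\end{defi}

For fixed $\ell$, the number of separated partitions of $n$ with $\ell$ parts tends to infinity with $n$. Indeed, the number of partitions with $k_1<2k_\ell$ has order $n^{\ell-1}$, and each equation $k(I)=k(I')$ with $I\ne I'$ holds for $O(n^{\ell-2})$ of them.

\begin{teo}\label{reading}
Let $\pi$ be a separated partition of $n$ with $\ell$ parts, let $3\le m\le\ell$, and put $p=n+m-4$. There are a polyhedral set $\Lambda_\pi\subset H_{2p}(\Gr(2,n),\Z)$ and a linear map $\kappa_\pi$ on this group with the following properties.
\begin{enumerate}
\item A $p$-dimensional $T$-invariant subvariety $V$ has type $\pi$ if and only if $[V]\in\Lambda_\pi$.
\item In that case $\mu(\widetilde Z)=\kappa_\pi([V])$.
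\end{enumerate}
For fixed $n$ and $m$, the sets $\Lambda_\pi$ are pairwise disjoint.
\end{teo}

\begin{proof}
A class $\lambda\in H_{2p}$ has codimension $n-m\le n-2$, so it comes from a unique symmetric form $F_\lambda$. Put $R_\lambda=(1-x)^mF_\lambda(x,1)$, which is linear in $\lambda$. Let $\Lambda_\pi$ be the set of $\lambda$ for which $R_\lambda$ is a combination of the monomials $x^{k(I)}$, with positive constant term and with a negative coefficient on each $x^{k_i}$.

For $\lambda\in\Lambda_\pi$, the least positive exponent in $R_\lambda$ is $k_\ell$, and the exponents in the open interval $(0,2k_\ell)$ are exactly $k_1,\dots,k_\ell$. This proves disjointness.

If $V$ has type $\pi$, then $\dim\widetilde Z=m$ by \eqref{dim}, and $[V]\in\Lambda_\pi$ by Proposition~\ref{local}. Since the $k(I)$ are distinct, each $(-1)^{\#I}\nu_I$ is a coefficient of $R_{[V]}$. Formula \eqref{locmu} then defines $\kappa_\pi$.

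Conversely, suppose that $[V]\in\Lambda_\pi$ and that $V$ has type $\pi'$, with least part $k'$. Since $F_V(0,1)\ne0$, formula \eqref{locF} shows that $V$ has no loops. So $\pi'$ is a partition of $n$, and $\dim\widetilde Z=m$ by \eqref{dim}. In \eqref{locF}, subsets with two or more elements contribute exponents at least $2k'$. Singletons all contribute negative coefficients, so they cannot cancel. Hence the exponents of $R_{[V]}$ in $(0,2k')$ are exactly the parts of $\pi'$ in that interval. It follows that $k'=k_\ell$ and that every $k_i$ is a part of $\pi'$. The $k_i$ are distinct and sum to $n$, so $\pi'=\pi$.
\end{proof}

\subsection{Passing to other Grassmannians}

Let $d\ge2$ and $w\le n-d+2$. Declaring $d-2$ elements of $[n]$ to be co-loops and $n-d+2-w$ others to be loops gives a coordinate copy of $\Gr(2,w)$ in $\Gr(d,n)$. All these copies induce the same injection $\iota$ in homology, and $\iota$ preserves Pl\"ucker degree.

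\begin{lem}\label{transfer}
Let $\lambda$ be the class of an invariant subvariety of $\Gr(2,w)$ without loops or co-loops. Then $a(\iota\lambda)$ equals $a(\lambda)$ times the number of coordinate copies.
\end{lem}

\begin{proof}
Let $V\subset\Gr(d,n)$ be an invariant subvariety whose generic matroid has $l$ loops. The union of the subspaces in $V$ is closed, irreducible and $T$-invariant, so it is a coordinate subspace of $\C^n$, of dimension $n-l$. It meets a general subspace of dimension $n-d+1-j$ nontrivially if and only if $j\le n-d-l$. By Kleiman transversality, this is the condition for the product of $[V]$ with the special Schubert class $\sigma_j$ to be nonzero.

So $[V]$ determines the number of loops, and by duality the number of co-loops. Every invariant subvariety of class $\iota\lambda$ therefore lies in exactly one coordinate copy, where it has class $\lambda$.
\end{proof}

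\section{Universality of Grassmannians of lines}\label{sec:univ}

By Theorem~\ref{reading} and \eqref{rank}, a homology class can force a cross-ratio to be constant on $Z$. To impose equations we must also control the value of the constant. We show that the value $-1$ is enough, and that it can be forced.

\subsection{Harmonic quadruples}

Points $(a,a';b,b')$ of $\PP^1$ are \textbf{harmonic} if $[a,b][a',b']+[a,b'][a',b]=0$, where brackets denote determinants. For distinct points this says that the cross-ratio is $-1$. If two of the points coincide, it holds exactly when at least three coincide.

\begin{lem}\label{staudt}
Every closed algebraic set $X\subset\A^r$ defined over $\Q$ is a finite disjoint union of locally closed sets $X_j$, each isomorphic to a closed subset $W_j\subset\cM_{0,\ell_j}$ defined by requiring certain quadruples to be harmonic. When the first three marked points are placed at $\infty,0,1$, each coordinate of $\A^r$ becomes the position of a marked point.
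\end{lem}

\begin{proof}
For $a,a',b\in\C$, the quadruple $(a,a';b,\infty)$ is harmonic if and only if $a+a'=2b$. The quadruple $(a,-a;1,b)$ is harmonic if and only if $b=a^2$. With the point $0$ available, these relations express equality, negation, halving, doubling, addition and squaring. They also express multiplication, as $2ab=(a+b)^2-a^2-b^2$.

Introduce a point for each coordinate and for each intermediate value in an evaluation of the equations of $X$. This identifies $X$ with the set of tuples $(\infty,0,1,z_1,\dots,z_e)$, $z_i\in\C$, that satisfy a list of harmonic relations. Decompose this set according to which points coincide, and on each piece merge the coinciding points. On a nonempty piece every relation with a repeated point holds automatically, so it can be dropped.
\end{proof}

Let $\Bbbk$ be a field containing $\C$. Call a subset of $\PP^1(\Bbbk)$ \textbf{constant} if an element of $\mathrm{PGL}_2(\Bbbk)$ moves it into $\PP^1(\C)$.

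\begin{lem}\label{gadget}
Let $a,a',b,b',c,c',u_0,u_1,u_2,u_3\in\PP^1(\Bbbk)$ be distinct. Suppose that $\{a,a',b,u_0\}$ is not constant, and that the following seven sets are constant:
\begin{equation}\label{seven}
\begin{gathered}
\{a,a',b,b',c,c'\},\\
\{a,a',u_0,u_1\},\quad\{b,b',u_0,u_2\},\quad\{c,c',u_0,u_3\},\\
\{a,a',u_2,u_3\},\quad\{b,b',u_1,u_3\},\quad\{c,c',u_1,u_2\}.
\end{gathered}
\end{equation}
Then $(a,a';u_0,u_1)$ is harmonic. In the coordinate where this quadruple is $(0,\infty;1,-1)$,
\begin{equation}\label{six}
(b,b',c,c',u_2,u_3)=(v,-v,\varepsilon v,-\varepsilon v,v^2,-v^2)
\end{equation}
with $v\in\Bbbk\setminus\C$ and $\varepsilon=\pm\sqrt{-1}$. Conversely, every such configuration satisfies the hypotheses.
\end{lem}

\begin{proof}
Choose a coordinate in which $a=0$, $a'=\infty$ and $b,b',c,c'\in\C^*$. Then $u_0$ is transcendental over $\C$. Each quadruple in \eqref{seven} says that its two points $u_i$ are related by a nontrivial element of $\mathrm{PGL}_2(\C)$ fixing its other two points. In particular all the $u_i$ are transcendental. Write
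\[
u_1=\alpha(u_0)=\zeta u_0,\qquad u_2=\beta(u_0),\qquad u_3=\gamma(u_0)=\beta'(u_1)
\]
for four of these elements. As $u_0$ is transcendental, $\gamma=\beta'\alpha$. So $\beta'$ sends $(b,b',\zeta c,\zeta c')$ to $(b,b',c,c')$. Comparing cross-ratios,
\[
(\zeta c-b)(\zeta c'-b')(c-b')(c'-b)-(\zeta c-b')(\zeta c'-b)(c-b)(c'-b')=0.
\]
This quadratic in $\zeta$ has leading coefficient $cc'(b'-b)(c-c')\ne0$ and constant term $bb'(b'-b)(c-c')$, and $1$ is a root. Since $\zeta\ne1$, we get $\zeta=bb'/cc'$.

Exchanging $u_0$ with $u_1$ and $u_2$ with $u_3$ preserves \eqref{seven} and replaces $\zeta$ by $\zeta^{-1}$. Hence $\zeta^{-1}=bb'/cc'$ too, so $\zeta=-1$ and $\alpha$ is an involution. The list \eqref{seven} is also preserved when the three pairs $\{a,a'\},\{b,b'\},\{c,c'\}$ are permuted along with $u_1,u_2,u_3$. By these symmetries $\beta,\beta',\gamma$ are involutions as well. Only one involution fixes $b$ and $b'$, so $\beta=\beta'$.

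Thus $\alpha$, $\beta$ and $\gamma=\beta\alpha$ commute. So $\alpha$ preserves the fixed pairs of $\beta$ and $\gamma$, that is, $b'=-b$ and $c'=-c$. It follows that $c^2=-b^2$, $\beta(z)=b^2/z$ and $\gamma(z)=-b^2/z$. Dividing the coordinate by $u_0$ gives \eqref{six} with $v=b/u_0$.

For the converse, the ten points are distinct and $\{0,\infty,v,1\}$ is not constant. Division by $v$ shows that the first set in \eqref{seven} is constant. The other six are harmonic, since each consists of the fixed points of an involution and two points exchanged by it.
\end{proof}

\subsection{The universality theorem}

For a locally closed subset $X_j\subset X$, let $\cI_\mu(X_j)$ be the set of $q$-dimensional subvarieties of $X$ of multidegree $\mu$ whose generic point lies in $X_j$.

\begin{teo}\label{universal}
Let $X\subset\A^r$ be a closed algebraic set defined over $\Q$, and let $q\ge0$. There are a finite decomposition $X=\bigsqcup_jX_j$ into locally closed sets and an integer $m\ge3$ with the following property. For every sufficiently large $n$, and $p=n+m-4$, there are pairwise disjoint polyhedral sets $\Lambda_j\subset H_{2p}(\Gr(2,n),\Z)$, linear maps $\kappa_j:H_{2p}(\Gr(2,n),\Z)\to\Z^{\binom{[r]}q}$, and positive integers $\omega_j$ and $C$, such that:
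\begin{enumerate}
\item For every $j$ and every $\mu$,
\[
\bigsqcup_{\lambda\in\Lambda_j,\ \kappa_j(\lambda)=\mu}\cG(2,n,\lambda)\ \simeq\ \cI_\mu(X_j)^{\sqcup\,\omega_j}.
\]
\item Every prime $T$-class $\lambda\in\Lambda_j$ satisfies $\deg\lambda\le C|\kappa_j(\lambda)|$, and its invariant representatives have no loops or co-loops.
\end{enumerate}
\end{teo}

\begin{proof}
Take the decomposition of Lemma~\ref{staudt}. Choose $s$ so that every $W_j$ is defined by at most $s$ quadruples, and put $m=q+s+3$. If $\dim X_j<q$, take $\Lambda_j=\emptyset$. Fix any other $j$, and suppose that $W=W_j\subset\cM_{0,\ell}$ is defined by $s'$ quadruples.

\emph{Step 1: adding marked points.} Let $O$ be the set of the $\ell$ original labels. For each defining quadruple $(a,a';u_0,u_1)$, add six new labels $b,b',c,c',u_2,u_3$. Add also $s-s'$ spare labels. There are now $\ell^+\ge m$ labels. Let $B$ consist of the $s'$ labels $b$ and the spare labels, so that $\#B=s$.

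Let $Z\subset W$ be a $q$-dimensional subvariety and let $\varepsilon\in\{\pm\sqrt{-1}\}^{s'}$. We define a configuration over $\Bbbk=\C(Z)(v_1,\dots,v_s)$. The labels in $O$ are placed according to the generic point of $Z$. The six labels of the $i$-th quadruple are placed by \eqref{six}, using $v_i$ and $\varepsilon_i$. The spare labels are placed at the remaining variables.

Each new point is a nonconstant function of its own variable over $\C(Z)$, so all the points are distinct. Let $Z^\varepsilon\subset\cM_{0,\ell^+}$ be the closure of this $\Bbbk$-point. It has dimension $q+s$ and function field $\Bbbk$, which is generated over $\C(Z)$ by the positions of the labels in $B$.

\emph{Step 2: recognizing the $Z^\varepsilon$.} We claim that a subvariety $Y\subset\cM_{0,\ell^+}$ of dimension $q+s$ has the form $Z^\varepsilon$ if and only if the rank function of $\widetilde Y\subset(\PP^1)^{\ell^+}$ satisfies
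\begin{equation}\label{conditions}
\rho(O)\le q+3,\qquad\rho(O\cup B)=m,\qquad\rho(S)\le3\ \text{ for the $7s'$ sets $S$ in \eqref{seven}}.
\end{equation}
The condition $\rho(S)\le3$ says that the projection of $\widetilde Y$ to $(\PP^1)^S$ is one orbit closure, that is, that $S$ is constant at the generic point of $Y$. So the conditions are necessary.

Suppose that they hold, and let $Z$ be the closure of the image of $Y$ in $\cM_{0,\ell}$. Since $\#B=s$, the first two conditions show that $\dim Z=q$ and that the positions of the labels in $B$ are algebraically independent over $\C(Z)$. In particular no set $\{a,a',b,u_0\}$ is constant. Lemma~\ref{gadget}, applied over $\C(Y)$, shows that $Z\subset W$ and that $Y=Z^\varepsilon$ for a unique $\varepsilon$. This proves the claim.

\emph{Step 3: reading the multidegree.} Regard $Z$ as a subvariety of $X$ by taking its closure, and let $I\in\binom{[r]}q$. If the coordinates in $I$ do not correspond to $q$ distinct labels other than $\infty,0,1$, then $\mu_I(Z)=0$. Otherwise let $J$ consist of those $q$ labels, the labels $\infty,0,1$, and $B$. Normalizing three points by $\mathrm{PGL}_2$ and using the description of $\Bbbk$ in Step 1, we get $\mu_I(Z)=\mu_J(\widetilde{Z^\varepsilon})$. So $\mu(Z)$ is a fixed linear function of $\mu(\widetilde{Z^\varepsilon})$.

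\emph{Step 4: passing to the Grassmannian.} For large $n$, choose a separated partition $\pi$ of $n$ with $\ell^+$ parts, using different partitions for different $j$. Let $\Lambda_j$ be the set of $\lambda\in\Lambda_\pi$ for which $\kappa_\pi(\lambda)$ satisfies \eqref{conditions}, written in the form \eqref{rank}. Let $\kappa_j$ be $\kappa_\pi$ followed by the linear function of Step 3.

By Theorem~\ref{reading} and Step 2, an invariant subvariety $V$ with class in $\Lambda_j$ amounts to a choice of $Z$, of $\varepsilon$, and of a partition of $[n]$ into sets of sizes $k_1,\dots,k_{\ell^+}$. Moreover $\kappa_j([V])=\mu(Z)$. This proves (1), with $\omega_j=2^{s'}n!/\prod_ik_i!$.

Finally, $V$ is the closure of the image of an open subset of $Z\times\A^s\times T$ under one of finitely many morphisms. These are defined on open subsets of $W\times\A^s\times T$ and do not depend on $Z$. So $\deg V=O(\deg Z)=O(|\mu(Z)|)$. Since $\pi$ has sum $n$ and at least three parts, $V$ has no loops or co-loops.
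\end{proof}

\subsection{Parameter spaces and prime $T$-classes}

For the class of an orbit closure, the space $\cG(2,n,\lambda)$ is made of points or copies of $\cM_{0,\ell}$ \cite{EFG}. For other classes it can be arbitrary.

\begin{cor}\label{murphy}
Every variety defined over $\Q$ is birational to an irreducible component of some $\cG(2,n,\lambda)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{universal} to an affine model, with $q=0$ and with $X_j$ the dense piece. A piecewise isomorphism matches the components of top dimension birationally.
\end{proof}

\begin{teo}\label{undec}
There are $n$ and $p$ for which no algorithm decides whether a given polyhedral subset of $H_{2p}(\Gr(2,n),\Z)$ contains a prime $T$-class.
\end{teo}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is one integer polynomial for which it is undecidable whether a zero in natural numbers exists with prescribed first coordinate. Add unknowns, use $2ab=(a+b)^2-a^2-b^2$, and shift all unknowns by $2$. We obtain a fixed system of linear equations in $e_1,e_1^2,\dots,e_r,e_r^2$ whose solvability in integers $e_i\ge2$, with $e_1$ prescribed, is undecidable.

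Let $X\subset\A^{1+3r}$ have coordinates $x,\varphi_i,\psi_i,\varphi_i'$ and equations
\[
g(x)\psi_i^2=g(\varphi_i),\qquad(\varphi_i'+\varphi_i+x)(\varphi_i-x)^2=g(x)(\psi_i-1)^2.
\]
A curve in $X$ with $\mu_x=1$ is a solution in $\C(x)$, and the other entries of its multidegree are the degrees of the rational functions. If $\deg\varphi_i>1$, the second equation is the addition law on $\cE$: it says that $\varphi_i'$ comes from the sum of $(\varphi_i,\eta\psi_i)$ and the identity map.

Impose $1<\deg\varphi_i<\deg\varphi_i'$. By Lemma~\ref{elliptic}, the degrees that occur are exactly $\deg\varphi_i=e_i^2$ and $\deg\varphi_i'=(e_i+1)^2$, for arbitrary integers $e_i\ge2$. Both $e_i$ and $e_i^2$ are affine-linear functions of the multidegree. So each instance of our problem asks whether $X$ contains a curve with multidegree in an explicit polyhedral set $\Delta$. By Theorem~\ref{universal}, this holds if and only if one of the sets $\Lambda_j\cap\kappa_j^{-1}(\Delta)$ contains a prime $T$-class.
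\end{proof}

\section{Counting with subvarieties of small degree}\label{sec:count}

We will encode functions on a grid of $N^k$ points by rational functions of degree $O(N)$ in $k$ variables. The graph of a long list of such functions can have degree of order $N^k$, which would give only exponential growth. The main point of this section is that three functions always suffice, so that the degree is $O(N^3)$ for every $k$.

\subsection{Reduction to three functions}

Let $K=\C(x_1,\dots,x_k)$. Write $f\in K^r$ as $(G_1/G_0,\dots,G_r/G_0)$, where $G_0,\dots,G_r$ are polynomials with no common factor. The \textbf{heights} of $f$ are
\[
h_i(f)=\max_{0\le j\le r}\deg_{x_i}G_j,\qquad i\in[k].
\]
Equivalently, $h_i(f)$ is the degree in $x_i$ of the \textbf{polar divisor} of $f$, the least effective divisor on $(\PP^1)^k$ that bounds the poles of all the $f_j$. For a single function, $h_i$ is its degree as a rational function of $x_i$.

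\begin{prop}\label{compress}
Let $Y\subset K^r$ be the solution set of finitely many polynomial equations with coefficients in $\Q[x_1,\dots,x_k]$. There are a closed affine algebraic set $X$ over $\Q$, an integer $q$, a polyhedral set $\Delta$, and a bijection $f\mapsto Z_f$ from $Y$ to the set of $q$-dimensional subvarieties of $X$ with multidegree in $\Delta$, such that:
\begin{enumerate}
\item The numbers $h_i(f)$ and $h_i(f_1)$ are entries of $\mu(Z_f)$, in positions independent of $f$.
\item $|\mu(Z_f)|=O(h^3)$, where $h=1+\max_ih_i(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta\ge2$ bound the degrees of the equations. Put $F_f=y_0+f_1y_1+\dots+f_ry_r$. The coefficients of $F_f^\delta$ are nonzero multiples of the monomials of degree at most $\delta$ in $f$. So the equations of $Y$ are linear conditions over $\Q(x)$ on this form. Choose a basis $Q_1,\dots,Q_s\in\Q[x,y]$ for the forms of degree $\delta$ in $y$ that satisfy these conditions. Then
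\begin{equation}\label{span}
f\in Y\iff F_f^\delta=\sum_jc_jQ_j\ \text{ for some }c_j\in K,
\end{equation}
and the $c_j$ are unique.

Take variables $x$, $y$, $w=(w_1,\dots,w_s)$ and $z$, and let $q$ be their total number. Take three further variables $\Phi,G,H$. Let $X\subset\A^{q+3}\times\A^{s+2}$ be the graph of the polynomials
\[
F=y_0+\Phi y_1+G,\qquad v_j=zw_j+Q_j(x,y),\qquad\Psi=zH+F^\delta .
\]
Define $\Delta$ by requiring that the projection to $(x,y,w,z)$ have degree $1$, and that each of the four sets of coordinates
\[
(x,\Phi),\qquad(x,y_2,\dots,y_r,G),\qquad(x,w,H),\qquad(x,v,\Psi)
\]
be algebraically dependent. By \eqref{rank}, $\Delta$ is polyhedral.

The first condition says that $\Phi,G,H$ are elements of the field $K(y,w,z)=K(y,v,z)$. A field is algebraically closed in its purely transcendental extensions. So the other four conditions say that
\[
\Phi\in K,\qquad G\in K(y_2,\dots,y_r),\qquad H\in K(w),\qquad\Psi\in K(v).
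\]
For $f\in Y$ we define $Z_f$ by $\Phi=f_1$, $G=\sum_{j\ge2}f_jy_j$ and $H=\sum_jc_jw_j$. Then $F=F_f$ and $\Psi=\sum_jc_jv_j$, so the conditions hold.

Conversely, suppose that they hold. We have an identity of rational functions over $K$,
\[
\Psi(zw+Q(y))=zH(w)+F(y)^\delta .
\]
Differentiating in $w_j$ shows that $(\partial_j\Psi)(zw+Q(y))$ equals $c_j:=\partial_jH\in K(w)$. Differentiating in $z$ then gives $H=\sum_jc_jw_j$. Differentiating in the variables $y$ gives
\[
F^\delta=c_0+\sum_jc_jQ_j,\qquad c_0\in K(w).
\]
Now $F$ does not involve $w$, and $1,Q_1,\dots,Q_s$ are linearly independent over $K(w)$. Differentiating the last equation in $w$ therefore shows that $c_0,\dots,c_s\in K$.

So $F^\delta$ is a polynomial of degree at most $\delta$ in $y$. Since $K[y]$ is integrally closed, $F$ is a polynomial of degree at most $1$. Hence $F=c+F_f$ with $c\in K$ and $f\in K^r$. The part of $F^\delta$ of degree $\delta-1$ is $\delta cF_f^{\delta-1}$. It must vanish, so $c=0$ and $c_0=0$. By \eqref{span} we have $f\in Y$, and our subvariety is $Z_f$.

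For (1), replace $x_i$ by $F$ in the set of coordinates $(x,y,w,z)$. The degree of the corresponding projection is the degree of $F=(\sum_jG_jy_j)/G_0$ as a rational function of $x_i$. This fraction is reduced, so the degree is $h_i(f)$. Using $\Phi$ in place of $F$ gives $h_i(f_1)$.

For (2), each $c_j$ is a fixed $\Q(x)$-linear combination of monomials in $f$. So $\Phi,G,H$ are quotients of polynomials of degree $O(h)$. Their graph in $\A^{q+3}$ is a component of an intersection of three hypersurfaces of degree $O(h)$, and $Z_f$ is its image under a fixed morphism.
\end{proof}

\subsection{Finite structures}

\begin{defi}
A \textbf{universal condition} on a relation $R$ of arity $\alpha$ is a Boolean combination $\Theta(s_1,\dots,s_\beta)$ of statements $s_i=s_j$ and $(s_{\tau_1},\dots,s_{\tau_\alpha})\in R$, where $\tau\in[\beta]^\alpha$. Let $M_\Theta(N)$ be the number of $R\subset[N]^\alpha$ for which $\Theta(s)$ holds for all $s\in[N]^\beta$.
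\end{defi}

\begin{exa}
A tautology gives $M_\Theta(N)=2^{N^\alpha}$. The axioms of a partial order form a universal condition. So does the condition that $R$ be symmetric, consist of tuples without repetitions, and satisfy basis exchange. In that case $M_\Theta(N)-1$ is the number of matroids of rank $\alpha$ on $[N]$.
\end{exa}

\begin{prop}\label{grid}
Let $\Theta$ be a universal condition and $k=\alpha+\beta$. There are a set $Y\subset K^r$ as in Proposition~\ref{compress} and an integer $c$ such that, for every square $N\ge1$,
\[
\chi\bigl(\{f\in Y:h_i(f_1)=N\text{ and }h_i(f)=cN\text{ for all }i\}\bigr)=2^kM_\Theta(N).
\]
\end{prop}

\begin{proof}
\emph{Step 1: equations on a grid.} Let $S\subset\C$ have $N$ elements, and write $x_j'=x_{\beta+j}$ for $j\in[\alpha]$. Consider the following unknown complex functions on $S^k$:
\begin{itemize}
\item $\xi$, depending only on $x'$;
\item $\xi_\tau$ for $\tau\in[\beta]^\alpha$, depending only on $x_1,\dots,x_\beta$;
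\item $\eta_{\tau,j}$ for $j\in[\alpha]$, and $\epsilon_{ij}$, $\eta'_{ij}$ for $i,j\in[\beta]$, depending on all the variables.
\end{itemize}
Let $P_\Theta$ be an integer polynomial that vanishes on a vector of truth values $0,1$ exactly when $\Theta$ is true. Impose at every point of $S^k$ the equations
\begin{gather*}
\xi^2=\xi,\qquad\xi-\xi_\tau=\sum_j(x_j'-x_{\tau_j})\eta_{\tau,j},\\
(x_i-x_j)\epsilon_{ij}=0,\qquad1-\epsilon_{ij}=(x_i-x_j)\eta'_{ij},\qquad P_\Theta\bigl((\xi_\tau),(\epsilon_{ij})\bigr)=0.
\end{gather*}
The first says that $\xi$ is the indicator function of some $R\subset S^\alpha$. The next three force $\xi_\tau$ and $\epsilon_{ij}$ to be the truth values of $(x_{\tau_1},\dots,x_{\tau_\alpha})\in R$ and $x_i=x_j$, and they leave a nonempty affine space of choices for $(\eta,\eta')$. The last says that $R$ satisfies $\Theta$. So the solution set has Euler characteristic $M_\Theta(N)$.

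Rename all the unknowns $\xi_l$, and let $J_l\subset[k]$ index the variables on which $\xi_l$ may depend. Write the equations as $P_o(x,\xi)=0$. The $P_o$ are integer polynomials that do not depend on $S$. Let $c\ge2$ bound their total degrees.

\emph{Step 2: equations over $K$.} Take unknowns $\varphi_i,\psi_i,\xi_l,\gamma_{o,i}\in K$, with $i\in[k]$, subject to
\begin{equation}\label{system}
g(x_i)\psi_i^2=g(\varphi_i),\qquad P_o(x,\xi)=\sum_i\varphi_i\gamma_{o,i}.
\end{equation}
Put $\Phi=\varphi_1\cdots\varphi_k$. Let $f$ be the vector with entries
\begin{equation}\label{entries}
f_1=\Phi,\quad\Phi^c,\quad x_i,\quad\varphi_i,\quad\psi_i,\quad\xi_l,\quad\xi_l\,\Phi^{c-1}\prod_{i\notin J_l}\varphi_i,\quad\gamma_{o,i},\quad\varphi_i\gamma_{o,i}.
\end{equation}
The set $Y$ of these vectors is defined by polynomial equations over $\Q[x]$.

\emph{Step 3: the height conditions.} By Lemma~\ref{elliptic} we have $\varphi_i,\psi_i\in\C(x_i)$. So the conditions $h_i(f_1)=N$ say that every $\varphi_i$ has degree $N$. Let $D_i$ be the polar divisor of $\varphi_i$ on $(\PP^1)^k$, and put $D=\sum_iD_i$. Write $L(D')$ for the space of rational functions with poles bounded by $D'$.

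The polar divisor of $f$ is at least $cD$, because $\Phi^c$ is an entry. So the conditions $h_i(f)=cN$ hold if and only if every entry \eqref{entries} lies in $L(cD)$. We examine the entries in turn.

The entry $x_i$ lies in $L(cD)$ if and only if $\varphi_i$ has a pole at $\infty$. By Lemma~\ref{elliptic}, this means that $(\varphi_i,\psi_i)$ comes from multiplication by $\pm\sqrt N$. So $\varphi_i=\varphi(x_i)$ for one function $\varphi$ determined by $N$, and there are $2^k$ choices for $(\psi_1,\dots,\psi_k)$. Fix one of them. Note that now $x_i\in L(D)$.

The entries $\Phi,\Phi^c,\varphi_i$ lie in $L(cD)$. So does $\psi_i$, because $g$ has simple zeros: where $\varphi_i$ has a pole of order $e\ge0$, the function $\psi_i$ has a pole of order at most $\lfloor(3e+1)/2\rfloor\le2e$.

The zero divisors of the $\varphi_i$ share no component with $D$. So the conditions on the remaining entries are equivalent to
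\begin{equation}\label{spaces}
\xi_l\in L\Bigl(\sum_{i\in J_l}D_i\Bigr),\qquad\gamma_{o,i}\in L(cD-D_i).
\end{equation}

\emph{Step 4: restriction to the grid.} Let $S\subset\C$ be the set of the $N$ zeros of $\varphi$, and let $D_0$ be its polar divisor on $\PP^1$. For $e\ge1$, evaluation $L(eD_0)\to\C^S$ has kernel $\varphi L((e-1)D_0)$, and it is surjective by a dimension count. Taking tensor products over the $k$ variables gives two facts:
\begin{itemize}
\item $L(\sum_{i\in J_l}D_i)$ maps onto the functions on $S^k$ that depend only on the variables in $J_l$;
\item the kernel of $L(cD)\to\C^{S^k}$ is $\sum_i\varphi_iL(cD-D_i)$.
\end{itemize}
Under \eqref{spaces} we have $P_o(x,\xi)\in L(cD)$. So $\gamma$ satisfying \eqref{system} and \eqref{spaces} exists if and only if the restriction of $\xi$ to $S^k$ solves the system of Step 1. In that case the choices of $\gamma$ form an affine space. The lifts $\xi$ of a given solution on $S^k$ also form a nonempty affine space. Affine spaces have Euler characteristic $1$, so each of the $2^k$ choices contributes $M_\Theta(N)$.
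\end{proof}

\section{Consequences for Euler-Chow series}\label{sec:series}

Taking Euler characteristics in Theorem~\ref{universal} gives
\begin{equation}\label{master}
\chi(\cI_\mu(X))=\sum_j\frac1{\omega_j}\sum_{\lambda\in\Lambda_j,\ \kappa_j(\lambda)=\mu}a(\lambda).
\end{equation}
We may restrict $\mu$ to a polyhedral set $\Delta$ by replacing $\Lambda_j$ with $\Lambda_j\cap\kappa_j^{-1}(\Delta)$. We may also keep track of just one entry of $\mu$, in which case the $\kappa_j$ become linear forms. Sums and products over $\Lambda_j$ are taken over its prime $T$-classes.

\begin{teo}\label{subproduct}
Let $X\subset\PP^r$ be a closed algebraic set defined over $\Q$, and let $q\ge0$. There are $n$ and $p$, finitely many disjoint polyhedral sets $\Lambda_j\subset H_{2p}(\Gr(2,n),\Z)$, linear forms $\kappa_j$ and positive integers $\omega_j$ such that
\[
E_q(X;t)=\prod_j\prod_{\lambda\in\Lambda_j}\bigl(1-t^{\kappa_j(\lambda)}\bigr)^{-a(\lambda)/\omega_j}.
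\]
\end{teo}

\begin{proof}
Let $X'\subset\A^{r+1}$ be the set of vectors that represent a point of $X$ and have first nonzero coordinate $1$. It is a disjoint union of closed sets, one for each affine cell of $\PP^r$. Subvarieties of $X$ correspond bijectively to subvarieties of $X'$, with the same degrees. Put
\[
X''=\{(x,u,y):x\in X',\ u\in\mathrm{Mat}_{q\times(r+1)},\ y=ux\}.
\]
Consider the subvarieties of $X''$ of dimension $q+q(r+1)$ whose projection to $X'$ has dimension at most $q$. This is a polyhedral condition on the multidegree. These subvarieties are exactly the preimages of the $q$-dimensional subvarieties $Z\subset X'$. The entry of their multidegree indexed by $(u,y)$ counts the points of $Z$ on a general affine subspace of codimension $q$, so it equals $\deg Z$. Now apply \eqref{master} to $X''$ and substitute in \eqref{eulergen}.
\end{proof}

\begin{teo}\label{counting}
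For every universal condition $\Theta$ there is an integer $m\ge3$ with the following property. For every sufficiently large $n$, and $p=n+m-4$, there are finitely many disjoint polyhedral sets $\Lambda_j\subset H_{2p}(\Gr(2,n),\Z)$, linear forms $\kappa_j$ and positive integers $\omega_j$ such that
\[
M_\Theta(N)=\sum_j\frac1{\omega_j}\sum_{\lambda\in\Lambda_j,\ \kappa_j(\lambda)=N}a(\lambda)
\]
for every square $N\ge1$. The classes in this sum have degree $O(N^3)$.
\end{teo}

\begin{proof}
Apply Proposition~\ref{compress} to the set $Y$ of Proposition~\ref{grid}. Add to the definition of $\Delta$ the linear equations $h_i(f_1)=h_1(f_1)$ and $h_i(f)=c\,h_1(f_1)$, and keep track of the entry $h_1(f_1)$. The subvarieties for which this entry equals $N$ have $|\mu|=O(N^3)$, and they form a family of Euler characteristic $2^kM_\Theta(N)$. Apply \eqref{master} and absorb $2^k$ into the $\omega_j$. The degree bound follows from Theorem~\ref{universal}(2).
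\end{proof}

\begin{teo}\label{growth}
For every $A\ge1$ there is an integer $p_0=p_0(A)$ such that, whenever $2\le d\le n-2$ and $p_0\le p\le\max(d,n-d)$, there are infinitely many $\lambda$ with
\[
|\chi(\cC_{p,\lambda}(\Gr(d,n)))|>\exp\bigl((\deg\lambda)^A\bigr).
\]
\end{teo}

\begin{proof}
By duality we may assume that $p\le n-d$. Let $\Theta$ be a tautology on a relation of arity $\alpha>3A$, and let $m$ be given by Theorem~\ref{counting}. Put $w=p-m+4$, so that $w\le n-d+2$. If $p_0$ is large enough, Theorem~\ref{counting} applies to $\Gr(2,w)$.

The number of effective classes of degree $O(N^3)$ is bounded by a polynomial in $N$. So for every large square $N$, one of the classes in Theorem~\ref{counting} satisfies
\begin{equation}\label{big}
\deg\lambda=O(N^3),\qquad a(\lambda)\ge2^{N^\alpha}N^{-O(1)}.
\end{equation}
By Theorem~\ref{universal}(2) and Lemma~\ref{transfer}, its image in $H_{2p}(\Gr(d,n),\Z)$ also satisfies \eqref{big}.

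Suppose that the conclusion fails. Then there is a $C>0$ such that $|\chi(\cC_{p,\lambda})|\le\exp(C(\deg\lambda)^A)$ for all $\lambda\ne0$. Let $b$ be the number of Schubert classes of dimension $p$, and let $\lambda$ be effective of degree $e$. The coefficient of $t^\lambda$ in $\log E_p$ is
\[
\sum_{\lambda=\lambda_1+\dots+\lambda_j}\frac{(-1)^{j-1}}j\,\chi(\cC_{p,\lambda_1})\cdots\chi(\cC_{p,\lambda_j}),
\]
summed over ordered decompositions into nonzero effective classes. Since $\lambda$ is a sum of at most $e$ Schubert classes, there are at most $(2b)^e$ terms. Since $A\ge1$, each term is at most $\exp(Ce^A)$ in absolute value.

By \eqref{euler}, the same coefficient equals $\sum_{j\mid\lambda}a(\lambda/j)/j$. M\"obius inversion now gives $|a(\lambda)|\le\exp(C'e^A)$ for a constant $C'$. This contradicts \eqref{big}, because $\alpha>3A$.
\end{proof}

Regard $E_p(\Gr(d,n))$ as a power series in variables $t_1,\dots,t_b$, one for each Schubert class. Let $\vartheta$ be the derivation $t^\lambda\mapsto(\deg\lambda)t^\lambda$.

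\begin{cor}\label{diverge}
Let $2\le d\le n-2$ and $p_0(2)\le p\le\max(d,n-d)$. Then $E=E_p(\Gr(d,n))$ diverges at every point of $(\C^*)^b$, and the series $E,\vartheta E,\vartheta^2E,\dots$ are algebraically independent over $\C(t_1,\dots,t_b)$.
\end{cor}

\begin{proof}
By Theorem~\ref{growth}, the terms of $E$ are unbounded at every point of $(\C^*)^b$.

Suppose that there is a nonzero polynomial relation among the $\vartheta^jE$, with coefficients in $\C[t]$. Let $E^{(e)}$ be the sum of the terms of $E$ with $\deg\lambda=e$. For $z\in\C^b$ outside a hypersurface, the substitution $t^\lambda=z^\lambda s^{\deg\lambda}$ turns the relation into a nontrivial algebraic differential equation for $\sum_eE^{(e)}(z)s^e$. Maillet's theorem \cite{Mai} states that the coefficients of a formal power series solution of such an equation are bounded by $M(e!)^M$, for some integer $M$.

The closed sets $\{z:|E^{(e)}(z)|\le M(e!)^M\text{ for all }e\}$ therefore cover the complement of the hypersurface. By Baire's theorem one of them contains a polydisc. The polynomial $E^{(e)}$ has degree at most $e$, so Cauchy's inequalities bound its coefficients by $C^eM(e!)^M$ for a constant $C$. This contradicts Theorem~\ref{growth} with $A=2$.
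\end{proof}

Two limits of these results should be noted. First, the values of $n$ and $p_0$ that we obtain are very large, since a separated partition with $\ell$ parts has sum at least $2^\ell-1$. Nothing is asserted about small cases such as $E_6(\Gr(2,6))$. Second, our argument uses the full homology class. We do not know whether the series still diverge when cycles are graded by Pl\"ucker degree alone.

\begin{thebibliography}{99}

\bibitem{AF} D. Anderson and W. Fulton, \emph{Equivariant Cohomology in Algebraic Geometry}, Cambridge University Press, 2024.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Rigid curves on $\overline M_{0,n}$ and arithmetic breaks}, arXiv:1109.6705.

\bibitem{CEY} X. Chen, E. J. Elizondo and Y. Yang, \emph{Rationality of Euler-Chow series and finite generation of Cox rings}, arXiv:1302.3926.

\bibitem{De} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978), 391--399.

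\bibitem{Eli} E. J. Elizondo, \emph{The Euler series of restricted Chow varieties}, Compositio Math. 94 (1994), 297--310.

\bibitem{EFG} E. J. Elizondo, A. Fink and C. Garay L\'opez, \emph{Matroids and the space of torus-invariant subvarieties of the Grassmannian with given homology class}, arXiv:2112.15334.

\bibitem{ELF} E. J. Elizondo and P. Lima-Filho, \emph{Chow quotients and projective bundle formulas for Euler-Chow series}, arXiv:math/9804012.

\bibitem{EH} D. M. Evans and E. Hrushovski, \emph{Projective planes in algebraically closed fields}, Proc. London Math. Soc. (3) 62 (1991), 1--24.

\bibitem{FM} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem{LY} H. B. Lawson and S. S.-T. Yau, \emph{Holomorphic symmetries}, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 557--577.

\bibitem{Mac} I. G. Macdonald, \emph{The Poincar\'e polynomial of a symmetric product}, Proc. Cambridge Philos. Soc. 58 (1962), 563--568.

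\bibitem{Mai} E. Maillet, \emph{Sur les s\'eries divergentes et les \'equations diff\'erentielles}, Ann. Sci. \'Ecole Norm. Sup. (3) 20 (1903), 487--518.

\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{ST} H. Spink and D. Tseng, \emph{$PGL_2$-equivariant strata of point configurations in $\mathbb P^1$}, arXiv:1808.05719.

\bibitem{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}
\end{document}
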